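\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A simpler proof of the tight bound on the speed-up through storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Allowing flow to wait at intermediate nodes can speed up a quickest multi-commodity flow by a factor of at most~$2$. Gro\ss{} and Skutella (2014) prove that this bound is tight, using instances on directed cycles. We give a simpler, self-contained proof in which all commodities have the same demand and follow the same schedule. It also shows that the bound is already tight on directed paths.
\end{abstract}

\section{Introduction}

When several commodities share a transportation network, it can pay to hold one of them back at a node while another one passes. This is called \emph{storage}. It requires buffers or parking space, so one would like to know how much time it can save. The answer is that it can almost halve the time needed, but cannot do more~\cite{FleischerSkutella07,GrossSkutella14}.

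The purpose of this note is to make the first half of this answer as easy to verify as possible. All that is needed is a one-way road that is slightly too short to hold all of its traffic at once.

\section{Quickest flows with and without storage}

We use the model of~\cite{GrossSkutella14}; see~\cite{Skutella09} for background. An instance consists of a directed graph $G=(V,A)$, whose arcs have capacities~$u_a\geq0$ and transit times~$\tau_a\geq0$, and a finite set~$K$ of commodities. Commodity~$i$ has to ship $d_i$ units from its source~$s_i$ to its sink~$t_i$.

A \emph{flow over time} with \emph{time horizon}~$T$ consists of integrable functions $f^i_a\colon\R\to\R_{\geq0}$ that vanish outside~$[0,T)$. Here $f^i_a(\theta)$ is the rate at which commodity~$i$ enters arc~$a$ at time~$\theta$. The amount that has entered by time~$\theta$ is $F^i_a(\theta):=\int_{-\infty}^\theta f^i_a(\xi)\,d\xi$, and the \emph{excess} of commodity~$i$ at node~$v$ is
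\[
e^i_v(\theta):=\sum_{a=(\cdot,v)}F^i_a(\theta-\tau_a)-\sum_{a=(v,\cdot)}F^i_a(\theta)\enspace.
\]
The flow is \emph{feasible} if it satisfies three conditions.
\begin{itemize}
\item \emph{Capacities:} $\sum_{i\in K}f^i_a(\theta)\leq u_a$ for all $a$ and~$\theta$.
\item \emph{Conservation:} $e^i_v(\theta)\geq0$ for all $i$, all $v\neq s_i$, and all $\theta<T$.
\item \emph{Demands:} for all $i$, the final excess $e^i_v(T)$ is $d_i$ at~$t_i$, is $-d_i$ at~$s_i$, and is $0$ elsewhere.
\end{itemize}
It is a flow \emph{without storage} if, moreover, $e^i_v(\theta)=0$ whenever $v\notin\{s_i,t_i\}$ and $\theta<T$. In either setting, the \emph{quickest multi-commodity flow problem} asks for a feasible flow of minimum time horizon.

With one commodity, storage is of no help, by a result of Ford and Fulkerson~\cite{FordFulkerson58}. With several commodities, Fleischer and Skutella~\cite{FleischerSkutella02,FleischerSkutella07} bound the speed-up by~$2$ and give an example in which it is~$4/3$. Gro\ss{} and Skutella~\cite{GrossSkutella14} construct instances whose speed-up converges to~$2$, and theirs is the only earlier proof of this that we know. Their network is a cycle on which one commodity has twice the demand of the others. With storage, two commodities run through and the rest wait at a distinguished node. To rule out collisions, one has to compare these types of commodities before and after that node. For convergence from above, they rely on the general bound of Fleischer and Skutella.

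The proof below has no distinguished commodity or node, needs no case distinction, and uses no earlier result. It does use earlier ideas. The counting argument in Lemma~\ref{lemma:without} is that of Gro\ss{} and Skutella~\cite[Lemma~2]{GrossSkutella14}, who also observe that it applies to an arbitrarily small overload. Stretching time to make room for larger demands~\cite[Lemma~4.8]{FleischerSkutella07} and avoiding storage by sending at constant rates both go back to Fleischer and Skutella. Our contribution is the instance. Spreading the overload evenly over all commodities makes the absence of collisions immediate, and the cycle turns out to be unnecessary.

\section{Paths with a large speed-up through storage}

Picture a long one-way road with a convoy waiting at each junction, except near the far end. Every convoy wants to travel $n$ blocks and is slightly longer than one block. If cars may pause at junctions, all convoys advance in lockstep, one block per round, and hardly any time is lost; see Figure~\ref{figure:schedule}. If cars may not pause, the trouble is that the convoys do not all fit on the road. Some car cannot start until another one has finished, and this doubles the time.

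Formally, let $n$ be a positive integer, and let $G$ be the directed path with $m:=n^2+n-1$ arcs $a_j=(v_j,v_{j+1})$, $0\leq j<m$, each of capacity~$1$ and transit time~$1$. For $0\leq i<n^2$, commodity~$i$ has to ship $d:=1+1/n$ units from $v_i$ to~$v_{i+n}$. The total demand is thus $n^2d=m+1$.

\begin{figure}[tb]
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l|ccccccccccc}
 & $a_0$ & $a_1$ & $a_2$ & $a_3$ & $a_4$ & $a_5$ & $a_6$ & $a_7$ & $a_8$ & $a_9$ & $a_{10}$\\
\hline
round $0$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 &   &  \\
round $1$ &   & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 &  \\
round $2$ &   &   & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8
\end{tabular}
\caption{The flow with storage for $n=3$. Each entry is the commodity that enters the given arc in the given round. A round lasts $d=4/3$ time units.}
\label{figure:schedule}
\end{figure}

\begin{lemma}\label{lemma:with}
With storage, time horizon $n+2$ suffices.
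\end{lemma}

\begin{proof}
For $0\leq r<n$, let each commodity~$i$ enter arc~$a_{i+r}$ at rate~$1$ during \emph{round~$r$}, the interval $[rd,(r+1)d)$. Capacities are respected, since only commodity~$j-r$ can enter~$a_j$ in round~$r$. Conservation holds, since a commodity enters consecutive arcs with a delay of~$d$, while the transit time is $1\leq d$. All $d$ units arrive by time $nd+1=n+2$.\qed
\end{proof}

Without storage, finishing by time~$2n$ would force all flow to be on the road at time~$n$.

\begin{lemma}\label{lemma:without}
Without storage, no time horizon $T\leq 2n$ suffices.
\end{lemma}

\begin{proof}
Suppose otherwise, fix a commodity~$i$, and write $F:=F^i_{a_i}$. As nothing waits, $F^i_{a_{i+r}}(\theta)=F(\theta-r)$ for $0\leq r<n$ and $\theta<T$. The sink therefore receives $F(T-n)$ units, so $F(n)\geq F(T-n)\geq d$ and, in particular, $n<T$. The amount of commodity~$i$ that enters the arcs of its route during $[n-1,n)$ is
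\[
\sum_{r=0}^{n-1}\bigl(F(n-r)-F(n-r-1)\bigr)=F(n)\geq d\enspace.
\]
Summing over~$i$, at least $m+1$ units enter $m$ arcs of capacity~$1$ within one time unit, which is impossible.\qed
\end{proof}

We obtain the theorem of Gro\ss{} and Skutella, with the additional property that the networks are paths.

\begin{theorem}
For the instances above, the optimal time horizon without storage, divided by the optimal time horizon with storage, converges to~$2$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Every route has transit time~$n$, so the optimum with storage lies in $[n,n+2]$ by Lemma~\ref{lemma:with}. Every arc lies on at most $n$ routes, so all commodities can send at rate~$1/n$ during $[0,n+1)$ and never wait. Hence the optimum without storage lies in $[2n,2n+1]$ by Lemma~\ref{lemma:without}.\qed
\end{proof}

We close with a remark on size. The path needs $n^2$ commodities for a ratio of $2-O(1/n)$, whereas the cycle in~\cite{GrossSkutella14} needs only~$O(n)$. Our proof achieves this as well. Take a directed cycle with $k=n+1\geq3$ unit arcs, and let commodity $i=0,\dots,k-1$ ship a common demand $d>1$ from $v_i$ to~$v_{i+n}$, with indices modulo~$k$. The total demand again exceeds the number of arcs. The proofs of the two lemmas thus show that time $nd+1$ suffices with storage, while time~$2n$ does not suffice without it. For $d=1+1/n$, these are exactly the bounds $k+1$ and $2k-2$ of~\cite{GrossSkutella14}. For $d=1$, the flow of Lemma~\ref{lemma:with} never waits and finishes at time~$k$. This also recovers the observation in~\cite{GrossSkutella14} that the optimum without storage is discontinuous in the demands.

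\end{document}
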